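\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\HH}{\mathsf H}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Hardy inequalities beyond Laplace comparison]{Sharp Hardy inequalities on Riemannian manifolds beyond the range of Laplace comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the distance from a submanifold of codimension $k$, Laplace comparison gives the $L^p$-Hardy inequality under nonpositive curvature if $p<k$, and under nonnegative curvature if $p>k$. We treat the two opposite regimes. First, the Euclidean constant survives negative curvature whenever the Cheeger constant dominates the curvature bounds. In particular, the $L^2$-Hardy constant is $1/4$ for every mean convex domain in every Einstein Cartan--Hadamard manifold and every simply connected symmetric space. In $\mathbb H^m$ the $L^p$-version holds up to exponents of order $m$, and fails beyond. Second, under nonnegative Ricci curvature and asymptotic volume ratio $\theta$, we determine the least possible Hardy constant at a point, up to a factor depending only on $p$. It decays like $\theta^{(p-1)/(m-1)}$, rather than like the known bound $\theta^{p/m}$. For $p=2$ we also find its exact asymptotics as $\theta\to1$.
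\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hardy inequalities measure how singular a potential the Dirichlet energy can absorb, and their best constants are sensitive to curvature. Let $(M,g)$ be a complete connected Riemannian manifold of dimension $m\geq2$, let $\Omega\subsetneq M$ be open, and let $r$ be the distance from $M\setminus\Omega$. Given $p>1$, the \emph{Hardy constant} $\HH_p(\Omega)$ is the largest $C$ such that
\begin{equation}\label{hardy}
\int_\Omega|\nabla u|^p\geq C\int_\Omega\frac{|u|^p}{r^p},\qquad\forall\,u\in C_0^\infty(\Omega).
\end{equation}
If $\Omega$ is the complement of a submanifold $\Sigma$ of codimension $k$, or is bounded by a hypersurface $\Sigma$ (so that $k=1$), then test functions concentrating at a point of $\Sigma$ give
\begin{equation}\label{upper}
\HH_p(\Omega)\leq\Big|\frac{p-k}{p}\Big|^p.
\end{equation}
The basic questions are when equality holds, and how badly it can fail.

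In $\mathbb R^m$, equality holds for convex domains, see Marcus, Mizel and Pinchover \cite{MMP}. It also holds for mean convex ones, see Barbatis, Filippas and Tertikas \cite{BFT} and Lewis, Li and Li \cite{LLL}; a survey is given by Barbatis \cite{Ba}. On manifolds, Carron \cite{Ca} treated the distance from a point under nonpositive curvature, while Chen, Leung and Zhao \cite{CLZ} treated $p>k$ under nonnegative curvature. Cui, Krist\'aly and Zhao \cite{CKZ} allow nonzero curvature bounds, at the price of curvature-dependent weights in both integrals. They too use upper bounds for $p<k$ and lower bounds for $p>k$.

These results rest on a Laplace comparison which gives $(p-k)(r\Delta r-k+1)$, or a weighted analogue, a favourable sign. Two classical situations are thereby left out.

The first is $p>k$ under negative curvature. Already for a half-space in the hyperbolic space $\mathbb H^m$ one has $\Delta r>0$. To our knowledge, it was not known whether mean convex domains in $\mathbb H^m$, $m\geq3$, have $\HH_2(\Omega)=1/4$.

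The second is $p<k$ under nonnegative curvature, whose main instance is the distance from a point $o$. Assume that $\Ric\geq0$, and let $\theta=\lim_{s\to\infty}|B_s|/(\omega_ms^m)$ be the asymptotic volume ratio. Write $\HH_p(M,o):=\HH_p(M\setminus\{o\})$ and
\[
\mathcal H_{m,p}(\theta):=\inf\{\HH_p(M,o):\ \dim M=m,\ \Ric\geq0,\ M\text{ has asymptotic volume ratio }\theta\}.
\]
Hardy inequalities in this setting were obtained by Minerbe \cite{Mi}; see also Dong, Lin and Lu \cite{DLL}. Krist\'aly, Mester and Mezei \cite{KMM} proved by symmetrization that
\begin{equation}\label{kmm}
\mathcal H_{m,p}(\theta)\geq\Big(\frac{m-p}{p}\Big)^p\theta^{p/m}.
\end{equation}
The same method gives the sharp Sobolev constant \cite{BK}, but it does not decide whether \eqref{kmm} is optimal.

We address both situations, using isoperimetry to make up for the wrong sign. The necessary tools are collected in \S\ref{s2}.

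In \S\ref{s3} we prove a general inequality in terms of the Cheeger constant $h$, see Theorem \ref{general}. For instance, if $\Ric\geq-K$ and $\partial\Omega$ has mean curvature at least $-\kappa$, where $K,\kappa\geq0$, then
\[
\frac{2\kappa}{h}+\frac{K}{2h^2}\leq1\quad\Longrightarrow\quad\int_\Omega|\nabla u|^2\geq\frac14\int_\Omega\max\Big\{\frac1{r^2},h^2\Big\}u^2,\qquad\forall\,u\in C_0^\infty(\Omega).
\]
Thus Hardy's and Cheeger's inequalities hold simultaneously, each with its full constant. In $\mathbb R^m$, a small negative curvature of the boundary is known to be harmless when the inradius is small, see Avkhadiev \cite{Av}. No such restriction appears here.

In \S\ref{s4} we deduce that $\HH_2(\Omega)=1/4$ for all mean convex domains in Cartan--Hadamard manifolds with $\frac12$-pinched Ricci curvature and in simply connected symmetric spaces, see Theorem \ref{einstein}. Minimal submanifolds of $\mathbb H^m$ of any codimension are covered as well. We also find a transition with no Euclidean counterpart: mean convex domains of $\mathbb H^m$ have the Euclidean $L^p$-constant for $p\leq(m+3)/6$, but even convex ones need not have it for $p\geq Cm$, see Theorem \ref{transition}.

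In \S\ref{s5} we show that \eqref{kmm} has the wrong order at both ends of the range of $\theta$. By Theorem \ref{avr},
\[
\mathcal H_{m,p}(\theta)\asymp\big(m\theta^{\frac1{m-1}}\big)^{p-1}+\big(m\theta^{\frac1{m-1}}\big)^{p},\qquad 0<\theta\leq1,\quad 1<p<m,
\]
with constants depending only on $p$. By Theorem \ref{nearone},
\[
\mathcal H_{m,2}(\theta)=\frac{(m-2)^2}{4}\Big(1-\frac{(1-\theta)^2}{4}+o\big((1-\theta)^2\big)\Big)\qquad\text{as }\theta\to1.
\]
We do not determine the exact value of $\mathcal H_{m,p}(\theta)$ for $\theta<1$, nor the exact location of the transition in $\mathbb H^m$.

\section{Preliminaries}\label{s2}

Integrals are taken with respect to the Riemannian volume unless another measure is shown. We write $|E|$ for the volume and $P(E)$ for the boundary area of a set $E$, and $\omega_m$ for the volume of the Euclidean unit ball. The space of compactly supported Lipschitz functions is $\Lip_0$, and $p'=p/(p-1)$.

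Inequality \eqref{hardy} extends to $\Lip_0(\Omega)$. By passing to $(u-\e)_+$, it extends further to locally Lipschitz $u\geq0$ whose sets $\{u\geq\e\}$, $\e>0$, are compact. For $p<m$ a point has zero $p$-capacity, so $\HH_p(M,o)$ may be tested with functions not vanishing at $o$.

\subsection{Laplace comparison}
By mean curvature we mean the trace of the Weingarten map. For a smooth boundary we use the inner normal, so that Euclidean balls have positive mean curvature. A domain $\Omega\neq M$ is \emph{mean convex} if its boundary is smooth and has nonnegative mean curvature.

\begin{definition}
Given $k\geq1$ and $\kappa,K\geq0$, the set $\Omega$ satisfies \emph{condition $(k,\kappa,K)$} if
\[
-\int_\Omega\langle\nabla w,\nabla r\rangle\leq\int_\Omega\Theta(r)\,w\quad\text{for all }0\leq w\in\Lip_0(\Omega),\qquad\text{where }\Theta(t):=\frac{k-1}{t}+\kappa+Kt.
\]
\end{definition}

\begin{lemma}\label{comparison}
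Condition $(k,\kappa,K)$ holds in each of the following cases:
\begin{enumerate}[{\rm(a)}]
\item $\Ric\geq-K$, $k=1$, and $\partial\Omega$ is smooth with mean curvature at least $-\kappa$;
\item $\sec\geq-K/(m-1)$ and $\Omega=M\setminus\Sigma$, where $\Sigma$ is a properly embedded submanifold of codimension $k$ whose mean curvature in every unit normal direction is at least $-\kappa$;
\item $\Ric\geq-K$, $k=m$, and $\Omega$ is arbitrary.
\end{enumerate}
\end{lemma}

\begin{proof}
In cases (a) and (b) we use Fermi coordinates. Let $J(t)$ be the volume density along a normal geodesic, so that $\Delta r=J'/J$ before the cut distance. If $T<\infty$ does not exceed the cut distance and $\phi\geq0$ is Lipschitz and vanishes near $0$, then
\begin{equation}\label{needle}
-\int_0^T\phi'J\dd t=-\phi(T)J(T)+\int_0^T\phi J'\dd t\leq\int_0^T\phi\,\Delta r\,J\dd t.
\end{equation}
It therefore suffices to show that $\Delta r\leq\Theta(r)$ off the cut locus. In case (a) this follows from the Riccati inequality $(\Delta r)'\leq K$.

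Put $\lambda=K/(m-1)$. In case (b), the Heintze--Karcher comparison (see \cite{HK} and \cite[Theorem 2.1]{CKZ}) gives
\[
\Delta r\leq(m-k)y(r)+(k-1)\sqrt\lambda\coth(\sqrt\lambda r),\qquad y'=\lambda-y^2,\quad(m-k)y(0)\leq\kappa.
\]
Now use $y'\leq\lambda$ and $\sqrt\lambda\coth(\sqrt\lambda r)\leq1/r+\lambda r$.

In case (c), $r$ is locally semiconcave and is touched from above at each point by the distance from a nearest point of $M\setminus\Omega$. Hence the usual bound $\Delta r\leq(m-1)\sqrt\lambda\coth(\sqrt\lambda r)$ holds in the sense of distributions.
\end{proof}

\subsection{Isoperimetric inequalities}
The \emph{Cheeger constant} $h(\Omega)$ is the largest $h$ such that
\begin{equation}\label{cheeger}
h\int_\Omega|w|\leq\int_\Omega|\nabla w|,\qquad\forall\,w\in\Lip_0(\Omega).
\end{equation}
Clearly $h(\Omega)\geq h(M)$, and $h(\mathbb H^m)=m-1$. The next observation goes back to Setti \cite{Se}.

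\begin{lemma}\label{setti}
If $M$ is a Cartan--Hadamard manifold with $\Ric\leq-\lambda<0$, then $h(M)\geq\sqrt\lambda$.
\end{lemma}
\begin{proof}
The distance $\rho$ from a point is convex, so $|\nabla^2\rho|^2\leq(\Delta\rho)^2$. Along radial geodesics, $y=\Delta\rho$ therefore satisfies $y'\geq\lambda-y^2$ and $y(0^+)=+\infty$. Thus $\Delta\rho\geq\sqrt\lambda$, and we integrate this against $|w|$.
\end{proof}

Now let $M$ be noncompact with $\Ric\geq0$, and let $B_s$ be the ball of radius $s$ about $o$. By the Bishop--Gromov theorem, $\theta\omega_ms^m\leq|B_s|\leq\omega_ms^m$. Brendle \cite{Br} and Balogh and Krist\'aly \cite{BK} proved that every bounded smooth open set $E$ satisfies
\begin{equation}\label{iso}
P(E)\geq m(\theta\omega_m)^{1/m}|E|^{(m-1)/m}.
\end{equation}
We also use Buser's inequality \cite{Bu}: if $\bar v$ is the mean of $v$ on $B_s$, then
\begin{equation}\label{buser}
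\int_{B_s}|v-\bar v|^2\leq C(m)s^2\int_{B_s}|\nabla v|^2.
\end{equation}
The following estimate does not involve $\theta$. It is a variant of the Calabi--Yau linear volume growth argument \cite{Yau}.

\begin{lemma}\label{ray}
If $M$ is noncompact and $\Ric\geq0$, then $|E\cap B_s|\leq2sP(E)$ for every bounded smooth open set $E$ and every $s>0$.
\end{lemma}
\begin{proof}
Let $b$ be the Busemann function of a ray from $o$, increasing along the ray. Then $|\nabla b|=1$ a.e., $|b|<s$ on $B_s$, and $\Delta b\geq0$ weakly \cite{CG}. Put $\phi=\min\{(b+s)_+,2s\}$. For $0\leq w\in\Lip_0(M)$ we have $\int\langle\nabla(w\phi),\nabla b\rangle\leq0$, whence $\int_{B_s}w\leq2s\int|\nabla w|$. Now let $w$ approximate the characteristic function of $E$.
\end{proof}

\section{A general Hardy inequality}\label{s3}

The idea is to switch off the usual radial vector field at a finite distance $D$, before the curvature error becomes large, and to let \eqref{cheeger} take over.

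\begin{theorem}\label{general}
Let $p>k$, let $\Omega$ satisfy condition $(k,\kappa,K)$, and let $0<h\leq h(\Omega)$. If $D>0$ satisfies
\begin{equation}\label{D}
p'\kappa D+p^{-\frac1{p-1}}KD^2\leq1,
\end{equation}
then
\[
\int_\Omega|\nabla u|^p\geq\min\Big\{\frac{p-k}{p},\frac{hD}{p}\Big\}^p\int_\Omega\frac{|u|^p}{\min\{r,D\}^p},\qquad\forall\,u\in C_0^\infty(\Omega).
\]
\end{theorem}

\begin{proof}
By scaling the metric we may assume that $D=1$. Set
\[
c=\frac{p-k}{p},\qquad\gamma=\frac1{p'},\qquad\eta=\min\Big\{1,\frac h{p-k}\Big\},\qquad
\alpha(t)=\begin{cases}(1-\gamma t)(t^{1-p}-1),&0<t\leq1,\\0,&t\geq1,\end{cases}
\]
and $A=1+\alpha$.

\textit{Step 1.} Let $0\leq w\in\Lip_0(\Omega)$. Since $\alpha$ is nonnegative and locally Lipschitz, condition $(k,\kappa,K)$ applies to $\alpha(r)w$ and gives
\begin{equation}\label{radial}
\int_\Omega(-\alpha'-\alpha\Theta)(r)\,w\leq\int_\Omega\alpha(r)|\nabla w|.
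\end{equation}
Together with \eqref{cheeger}, this yields
\[
\eta\int_\Omega(-\alpha'-\alpha\Theta+p-k)(r)\,w\leq\int_\Omega A(r)|\nabla w|.
\]
Take $w=|u|^p$, multiply by $(\eta c)^{p-1}$, and use Young's inequality
\[
p(\eta c)^{p-1}A|u|^{p-1}|\nabla u|\leq|\nabla u|^p+(p-1)(\eta c)^pA^{p'}|u|^p.
\]
We obtain
\[
\int_\Omega|\nabla u|^p\geq\eta^pc^{p-1}\int_\Omega W(r)|u|^p,\qquad W:=-\alpha'-\alpha\Theta+p-k-(p-1)cA^{p'}.
\]
For $t>1$ we have $W=c$. As $\{r=1\}$ is a null set, it remains to prove that $t^pW(t)\geq c$ on $(0,1)$.

\textit{Step 2.} On $(0,1)$ write $A=t^{1-p}y$, so that $y=1-\gamma t(1-t^{p-1})\in(0,1)$. Then
\[
-t^p\alpha'=(p-1)y+\gamma t-(p-1)t^p,\qquad t^{p-1}\alpha=y-t^{p-1}=(1-\gamma t)(1-t^{p-1}).
\]
Consequently,
\[
t^pW-c=\gamma t-(p-k)\Psi(y)+(k-1)(t^{p-1}-t^p)-t(\kappa+Kt)(1-\gamma t)(1-t^{p-1}),
\]
where
\[
\Psi(y):=\frac{y^{p'}}{p'}+\frac1p-y=\frac1{p-1}\int_y^1\frac{s-y}{s}\,s^{p'-1}\dd s\leq\frac{(1-y)^2}{p-1}\leq\frac{\gamma^2t^2}{p-1}.
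\]
Since $k\geq1$, it follows that
\[
t^pW-c\geq t(1-\gamma t)\big[\gamma-(\kappa+Kt)(1-t^{p-1})\big].
\]
The maximum of $t(1-t^{p-1})$ on $[0,1]$ is $\gamma p^{-1/(p-1)}$. Hence the bracket is nonnegative by \eqref{D}.
\end{proof}

The choice $D=(p-k)/h$ gives the Euclidean constant.

\begin{corollary}\label{sharp}
Let $p$, $\Omega$ and $h$ be as in Theorem \ref{general}, and suppose that
\begin{equation}\label{threshold}
p'(p-k)\frac\kappa h+p^{-\frac1{p-1}}(p-k)^2\frac K{h^2}\leq1.
\end{equation}
Then
\[
\int_\Omega|\nabla u|^p\geq\int_\Omega\max\Big\{\frac{p-k}{p\,r},\frac hp\Big\}^p|u|^p,\qquad\forall\,u\in C_0^\infty(\Omega).
\]
In particular, in cases {\rm(a)} and {\rm(b)} of Lemma \ref{comparison}, equality holds in \eqref{upper}.
\end{corollary}

The assumption on $h$ cannot be dropped, even in a Cartan--Hadamard manifold.

\begin{example}
The metric ${\rm d}t^2+(1+t^2){\rm d}x^2$ on $\mathbb R^2$ has curvature in $[-1,0)$, and $\Omega=\{t>0\}$ has geodesic boundary. Take $u=\psi(T^{-1}\log t)\psi(x/R)$ with $0\neq\psi\in C_0^\infty(0,1)$. As $R\to\infty$, the Hardy quotient for $p=2$ tends to a quantity of order $T^{-2}$. Thus $\HH_2(\Omega)=0$.
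\end{example}

\section{Application: Sharp Hardy inequalities under negative curvature}\label{s4}

\subsection{Pinched manifolds, symmetric spaces and minimal submanifolds}

\begin{theorem}\label{einstein}
Every mean convex domain $\Omega\subset M$ satisfies $\HH_p(\Omega)=\big(\frac{p-1}{p}\big)^p$ in each of the following cases:
\begin{enumerate}[{\rm(i)}]
\item $p=2$, and $M$ is a Cartan--Hadamard manifold with $-2\lambda\leq\Ric\leq-\lambda$ for some $\lambda>0$;
\item $1<p\leq7/3$, and $M$ is an Einstein Cartan--Hadamard manifold or a simply connected symmetric space.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{setti}, Corollary \ref{sharp} applies with $k=1$, $\kappa=0$, $K=2\lambda$ and $h=\sqrt\lambda$.

(ii) If $\Ric\geq0$, the result is known \cite{CLZ}; it follows from \eqref{radial} with $\alpha(t)=t^{1-p}$ and H\"older's inequality. Otherwise let $-K<0$ be the least Ricci eigenvalue. Then $M$ is, or has a de Rham factor which is, a Cartan--Hadamard manifold with $\Ric=-K$. Lemma \ref{setti} and Fubini's theorem give $h(M)\geq\sqrt K$. So \eqref{threshold} holds provided that $(p-1)^2\leq p^{1/(p-1)}$. The left side is increasing in $p$, the right side is decreasing, and the inequality is true for $p=7/3$.
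\end{proof}

In $\mathbb H^m$ we have $h=K=m-1$, so Lemma \ref{comparison} and Corollary \ref{sharp} give the following at once.

\begin{theorem}\label{hyperbolic}
Let $\Omega\subsetneq\mathbb H^m$ be open.
\begin{enumerate}[{\rm(i)}]
\item If $\partial\Omega$ is smooth with mean curvature at least $-(2m-3)/4$, then $\HH_2(\Omega)=1/4$.
\item If $\Omega$ is the complement of a properly embedded minimal submanifold of codimension $k$, or is mean convex and $k=1$, then $\HH_p(\Omega)=\big(\frac{p-k}{p}\big)^p$ for $k<p\leq k+\sqrt{m-1}$.
\item For arbitrary $\Omega$, one has $\HH_p(\Omega)\geq\big(\frac{p-m}{p}\big)^p$ for $m<p\leq m+\sqrt{m-1}$.
\end{enumerate}
\end{theorem}

\subsection{The range of exponents in hyperbolic space}
In $\mathbb R^m$, mean convex domains have the optimal constant for every $p$. In $\mathbb H^m$ this property is lost when $p$ is comparable to the dimension.

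\begin{theorem}\label{transition}
\begin{enumerate}[{\rm(i)}]
\item If $1<p\leq(m+3)/6$, then $\HH_p(\Omega)=\big(\frac{p-1}{p}\big)^p$ for every mean convex domain $\Omega\subset\mathbb H^m$.
\item For each $\e>0$ there is $L=L(\e)$ with the following property. For all $m\geq2$ and $p\geq8L(m-1)$, the convex domain $\Omega_L\subset\mathbb H^m$ between two hyperplanes at distance $2L$ satisfies $\HH_p(\Omega_L)\leq\e$.
\end{enumerate}
\end{theorem}

Note that $\big(\frac{p-1}{p}\big)^p\geq\frac14$ for $p\geq2$, so (ii) with $\e<1/4$ excludes the Euclidean constant.

\begin{proof}
Put $N=m-1$.

(i) We supplement the radial field by one tangent to the level sets of $r$. Let $b$ be a Busemann function with $\nabla^2b=g-{\rm d}b\otimes{\rm d}b$, and let $z=\langle\nabla b,\nabla r\rangle$. Then $\Delta b=N$, and $z'=1-z^2$ along normal geodesics. Let $t_1=1/(3\sqrt2)$, and define
\[
\alpha(t)=t^{1-p}\sqrt{1-9t^2}\quad(t\leq t_1),\qquad\beta(t)=3\min\{t,t_1\}^{2-p}.
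\]
Set $\zeta=\alpha(r)+\beta(r)z$ on $\{r<t_1\}$, and $\zeta=0$ elsewhere. Since $\beta\leq\alpha$ on $(0,t_1]$, we have $0\leq\zeta\leq\sqrt2\,r^{1-p}$. Write $\bar r=\min\{r,t_1\}$. The field $X=\beta(r)\nabla b-\zeta\nabla r$ satisfies $|X|\leq\bar r^{1-p}$, because $|X|^2=\alpha^2+\beta^2(1-z^2)$ on $\{r<t_1\}$.

Let $0\leq w\in\Lip_0(\Omega)$. Integrate the term containing $\nabla b$ by parts. For the other term use \eqref{needle} with $\phi=\zeta w$, stopped at $t_1$ or at the cut distance, together with $\Delta r\leq Nr$. This gives $-\int\langle\nabla w,X\rangle\geq\int Fw$, where on $\{r<t_1\}$
\begin{align*}
F&=N\beta+\beta'z-\zeta'-Nr\zeta=(N-1+z^2)\beta-\alpha'-Nr\zeta\\
&\geq(p-1)r^{-p}+r^{2-p}\big[3(N-1)-\sqrt2N-9(p-1)\big],
\end{align*}
while $F=N\beta(t_1)=\frac N6t_1^{-p}$ on $\{r>t_1\}$. Since $6(p-1)\leq N-2$, the bracket is nonnegative, and $F\geq(p-1)\bar r^{-p}$ almost everywhere. Hence
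\[
(p-1)\int_\Omega\bar r^{-p}w\leq\int_\Omega\bar r^{1-p}|\nabla w|.
\]
Take $w=|u|^p$, apply H\"older's inequality, and recall \eqref{upper}.

(ii) In Fermi coordinates about the common perpendicular,
\[
g={\rm d}\xi^2+\cosh^2\xi\,{\rm d}t^2+\sinh^2\xi\,g_{\mathbb S^{m-2}},\qquad\Omega_L=\{0<t<2L\}.
\]
Our test function will be symmetric about $\{t=L\}$, so we work on $\{t<L\}$. There $\sinh r=\cosh\xi\sinh t$. Thus $t\leq r\leq t+\xi$ and $\langle\nabla r,\nabla\xi\rangle=\tau\tanh r$, where $\tau=\tanh\xi$.

Let $L\geq1$, $p\geq8LN$, $w=(\cosh\xi)^{-2N}$ and $u=\min\{r,2L\}w^{1/p}$. On $\{r<2L\}$ we have $2Nr/p\leq r/(1+r)\leq\tanh r$, and therefore
\[
|\nabla u|^p=w\Big(1-\frac{4Nr\tau^2\tanh r}{p}+\frac{4N^2r^2\tau^2}{p^2}\Big)^{p/2}\leq w\,e^{-N\tau^2r\tanh r}\leq w\,e^{-\tau^2t\tanh t}.
\]
On $\{r>2L\}$ we have $|\nabla u|^p\leq(4LN/p)^pw\leq2^{-8L}w$. Moreover, $u^p/r^p=w$ on $\{\xi<L\}$.

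Normalize $w\,{\rm dvol}_g$ on $\{0<t<L\}$ to a probability measure. Then $t$ is uniform on $(0,L)$, and $\tau^2$ is independent of $t$ with law ${\rm Beta}(N/2,N/2)$. We obtain
\[
\HH_p(\Omega_L)\leq\frac{\mathbb E\,e^{-\tau^2t\tanh t}+2^{-8L}}{\mathbb P(\tau<\tanh L)}.
\]
The laws ${\rm Beta}(N/2,N/2)$, $N=1,2,\dots$, converge to the point mass at $1/2$, so they form a tight family on the open interval $(0,1)$. Hence the right side tends to $0$ as $L\to\infty$, uniformly in $N$.
\end{proof}

\section{Optimal Hardy constants under nonnegative Ricci curvature}\label{s5}

In this section $\Ric\geq0$, $\theta>0$ and $r=d(o,\cdot)$. The following manifolds provide the upper bounds.

\begin{example}\label{model}
Given $\theta\in(0,1]$, put $a=\theta^{1/(m-1)}$. Choose a smooth concave $f$ with $f(t)=t$ on $[0,1]$ and $f'=a$ on $[2,\infty)$. Let $M_\theta$ be $\mathbb R^m$ with the metric ${\rm d}t^2+f(t)^2g_{\mathbb S^{m-1}}$. It has nonnegative sectional curvature and asymptotic volume ratio $\theta$. Moreover,
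\[
at\leq f(t)\leq\min\{t,\ at+2(1-a)\}.
\]
\end{example}

\subsection{The optimal dependence on the asymptotic volume ratio}

\begin{theorem}\label{avr}
Let $1<p<m$. Then
\begin{equation}\label{newbound}
\HH_p(M,o)\geq\frac{p-1}{2p(m-1)}\Big(\frac{m-p}{p}\Big)^p(2m\theta)^{\frac{p-1}{m-1}}.
\end{equation}
Moreover, there are $c_p,C_p>0$, depending only on $p$, such that with $x=m\theta^{1/(m-1)}$,
\begin{equation}\label{twosided}
c_p(x^{p-1}+x^p)\leq\mathcal H_{m,p}(\theta)\leq C_p(x^{p-1}+x^p),\qquad\forall\,\theta\in(0,1].
\end{equation}
\end{theorem}

\begin{proof}
We use level sets in the manner of Maz'ya \cite{Ma}. The new point is that the weight of a set is estimated by its perimeter instead of its volume.

\textit{Step 1.} Let $E\neq\emptyset$ be a bounded smooth open set, and define $\ell$ and $\varrho$ by
\[
\omega_m\ell^{m-1}=2P(E),\qquad\theta\omega_m\varrho^m=|E|.
\]
By Lemma \ref{ray} and the Bishop--Gromov theorem,
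\[
\int_Er^{-p}=p\int_0^\infty|E\cap B_s|\frac{{\rm d}s}{s^{p+1}}\leq p\int_0^\infty\min\{\omega_ms^m,2sP(E)\}\frac{{\rm d}s}{s^{p+1}}=\frac{2p(m-1)}{(m-p)(p-1)}P(E)\ell^{1-p}.
\]
Inequality \eqref{iso} reads $P(E)\geq m\theta\omega_m\varrho^{m-1}$, that is, $\ell\geq(2m\theta)^{1/(m-1)}\varrho$. Hence
\begin{equation}\label{content}
\int_Er^{-p}\leq\frac{2p(m-1)}{(m-p)(p-1)}(2m\theta)^{-\frac{p-1}{m-1}}P(E)\varrho^{1-p}.
\end{equation}

\textit{Step 2.} Let $0\neq u\in C_0^\infty(M)$ and $T=\max|u|$. Let $\varrho(t)$ be the radius associated with $E_t=\{|u|>t\}$, a set which is smooth for a.e.\ $t\in(0,T)$. Put $U=\{u\neq0,\ \nabla u\neq0\}$ and
\[
Y=\int_0^Tpt^{p-1}P(E_t)\varrho(t)^{1-p}\dd t,\qquad Z=\int_U|u|^p\varrho(|u|)^{-p}.
\]
The coarea formula and H\"older's inequality give $Y\leq p\|\nabla u\|_pZ^{1/p'}$.

Each level set of $|u|$ meets $U$ in a null set, and $\varrho$ is nonincreasing and right-continuous. Therefore $|U\cap\{\varrho(|u|)\leq s\}|\leq\theta\omega_ms^m$ for all $s>0$. It follows that
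\[
\int_{U\cap E_t}\varrho(|u|)^{-p}\leq p\int_0^\infty\theta\omega_m\min\{s,\varrho(t)\}^m\frac{{\rm d}s}{s^{p+1}}=\frac{m\theta\omega_m}{m-p}\varrho(t)^{m-p}\leq\frac{P(E_t)\varrho(t)^{1-p}}{m-p}.
\]
Integration against $pt^{p-1}{\rm d}t$ shows that $Z<\infty$ and $Z\leq Y/(m-p)$. Thus
\[
Y\leq p^p(m-p)^{1-p}\|\nabla u\|_p^p.
\]
Apply \eqref{content} to $E_t$ and integrate against $pt^{p-1}{\rm d}t$. This proves \eqref{newbound}.

For integers $m>p$, the ratio $(m-p)/m$ is bounded below in terms of $p$ alone. Also $\theta^{p/m}\geq\theta^{p/(m-1)}$. So \eqref{newbound} and \eqref{kmm} give the lower bound in \eqref{twosided}.

\textit{Step 3.} For the upper bound we place the pole far from the tip of $M_\theta$, on the sphere $\{t=R\}$. Let $\sigma=\frac{m-p}{p-1}$ and $u=\min\{1,(R/t)^\sigma\}$. As $R\to\infty$,
\[
\int|\nabla u|^p=(1+o(1))\,m\theta\omega_m\sigma^{p-1}R^{m-p}.
\]
On the shell $\{(1-a)R<t<R\}$ we have $u=1$ and, for large $R$, $r\leq aR+\pi f(R)\leq5aR$. The volume of this shell is at least
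\[
\theta\omega_mR^m\big(1-(1-a)^m\big)\geq\theta\omega_mR^m\frac{ma}{1+ma}.
\]
Consequently $\mathcal H_{m,p}(\theta)\leq5^p(\sigma a)^{p-1}(1+ma)$. Since $x=ma$, this completes the proof.
\end{proof}

\subsection{Almost Euclidean volume growth}
Near $\theta=1$, the bound \eqref{kmm} allows a loss linear in $1-\theta$. The true loss is quadratic.

\begin{theorem}\label{nearone}
For $m\geq3$,
\[
\lim_{\theta\to1^-}\frac{\frac{(m-2)^2}{4}-\mathcal H_{m,2}(\theta)}{(1-\theta)^2}=\frac{(m-2)^2}{16}.
\]
\end{theorem}

\begin{proof}
Put $\delta=1-\theta\leq1/2$. Constants $C$ depend only on $m$.

\textit{Step 1. The defect measure.} In polar coordinates about $o$, write the volume as $j(t,\xi)t^{m-1}{\rm d}t\,{\rm d}\xi$, with $j=0$ beyond the cut distance. By Bishop's theorem, $j(\cdot,\xi)$ decreases from $1$ to a limit $j_\infty(\xi)\geq0$, and $\int j_\infty\dd\xi=m\omega_m\theta$.

Let $\nu$ be the image of the measure $(-{\rm d}_tj)\,{\rm d}\xi$ under the exponential map. Up to a constant, this is the Laplacian of $r^{2-m}$ away from $o$, which is also used by Huang, Luo and Zhou \cite{HLZ} to study Green functions. We have $\nu\geq0$, $\nu(M)=m\omega_m\delta$, and
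\begin{equation}\label{nu}
\int r^{1-m}\langle\nabla\phi,\nabla r\rangle=\int\phi\dd\nu,\qquad\forall\,\phi\in\Lip_0(M\setminus\{o\}).
\end{equation}
For $u\in\Lip_0(M\setminus\{o\})$, put
\[
v=r^{\frac{m-2}2}u,\qquad\cE=\int r^{2-m}|\nabla v|^2,\qquad\cN=\int r^{-m}v^2=\int\frac{u^2}{r^2}.
\]
Expanding $|\nabla u|^2$ and using \eqref{nu} with $\phi=v^2$, we get
\begin{equation}\label{identity}
\int|\nabla u|^2-\frac{(m-2)^2}{4}\cN=\cE-\frac{m-2}{2}\int v^2\dd\nu.
\end{equation}

For $i\in\mathbb Z$, let $A_i=\{2^i\leq r<2^{i+1}\}$ and $B^i=B_{2^{i+2}}$. Let $v_i$ be the mean of $v$ on $B^i$, and let $e_i=2^{i(2-m)}\int_{B^i}|\nabla v|^2$. Since $m\geq3$, we have $\sum_ie_i\leq C\cE$. By \eqref{buser},
\begin{equation}\label{osc}
2^{-im}\int_{B^i}|v-v_i|^2\leq Ce_i.
\end{equation}

\textit{Step 2. Oscillations.} Let $w=\chi(v-v_i)$, where the cut-off $\chi$ equals $1$ on $A_i$, is supported in $\{2^{i-1}\leq r\leq2^{i+2}\}$, and satisfies $|\nabla\chi|\leq C2^{-i}$. By \eqref{osc}, $2^{i(2-m)}\|\nabla w\|_2^2\leq Ce_i$.

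Let $q=\frac{2(m-1)}{m-2}$, so that $2(q-1)=\frac{2m}{m-2}$. As $\theta\geq1/2$, \eqref{iso} gives the Sobolev inequality with a constant depending only on $m$. Hence \eqref{nu} yields
\[
\int|w|^q\dd\nu\leq C2^{i(1-m)}\|\nabla w\|_2\|w\|_{2(q-1)}^{q-1}\leq C2^{i(1-m)}\|\nabla w\|_2^q\leq Ce_i^{q/2}.
\]
By H\"older's inequality and $\nu(M)\leq C\delta$,
\begin{equation}\label{small}
\sum_i\int_{A_i}|v-v_i|^2\dd\nu\leq C\delta^{\frac1{m-1}}\cE.
\end{equation}

\textit{Step 3. Means.} On $A_i$ consider the probability measure
\[
\pi_i=\frac{j_\infty(\xi)}{m\omega_m\theta\log2}\,\frac{{\rm d}t}{t}\,{\rm d}\xi.
\]
Since $j_\infty\leq j$, we have $\pi_i\leq C2^{-im}{\rm vol}_g$. If $j_\infty(\xi)>0$, the geodesic in direction $\xi$ is a ray, and $v$ vanishes near both of its ends. So $v(t,\xi)^2\leq\int_0^\infty|v\,\partial_sv|\dd s$ for all $t$. Therefore
\[
\int v^2\dd\pi_i\leq\frac1{m\omega_m\theta}\int r^{1-m}|v||\nabla v|\leq\frac{\sqrt{\cE\cN}}{m\omega_m\theta}.
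\]
Together with \eqref{osc}, this gives
\begin{equation}\label{means}
\sup_i|v_i|\leq\Big(\frac{\sqrt{\cE\cN}}{m\omega_m\theta}\Big)^{1/2}+C\sqrt\cE.
\end{equation}

\textit{Step 4. The lower bound.} Put $\e=\delta^{1/(2m-2)}$. By \eqref{small}, \eqref{means} and $\nu(M)=m\omega_m\delta$,
\[
\|v\|_{L^2(\nu)}\leq\Big(\frac\delta\theta\sqrt{\cE\cN}\Big)^{1/2}+C\e\sqrt\cE,
\qquad\text{so}\qquad
\int v^2\dd\nu\leq(1+\e)\frac\delta\theta\sqrt{\cE\cN}+C\e\cE.
\]
For small $\delta$, the right side of \eqref{identity} is thus at least
\[
(1-C\e)\cE-\frac{(m-2)(1+\e)\delta}{2\theta}\sqrt{\cE\cN}\geq-(1+C\e)\frac{(m-2)^2}{16}\delta^2\cN.
\]
Hence $\mathcal H_{m,2}(\theta)\geq\frac{(m-2)^2}{4}-(1+C\e)\frac{(m-2)^2}{16}\delta^2$.

\textit{Step 5. The upper bound.} Now place the pole at the tip of $M_\theta$. Then $j=(f/t)^{m-1}$ equals $1$ on $(0,1]$, and $0\leq j-\theta\leq C\delta/t$ for $t\geq1$. Take $v=e^{-\tau|\log t|}$ with $\tau=(m-2)\delta/4$; this is admissible in \eqref{identity} after passing to $(v-\eta)_+$ and letting $\eta\to0$. We have $\cE=\tau^2\cN$ and $\cN\leq m\omega_m/\tau$, while
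\[
\int v^2\dd\nu=m\omega_m\Big(\delta-2\tau\int_1^\infty(j-\theta)\,t^{-2\tau-1}\dd t\Big)\geq m\omega_m\delta(1-C\tau).
\]
By \eqref{identity}, for small $\delta$,
\[
\mathcal H_{m,2}(\theta)-\frac{(m-2)^2}{4}\leq\tau^2-\frac{m-2}{2}\tau\delta(1-C\tau)\leq-\frac{(m-2)^2}{16}\delta^2+C\delta^3.
\]
This matches Step 4 and proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Av} F. G. Avkhadiev, A geometric description of domains whose Hardy constant is equal to $1/4$, \emph{Izv. Math.} 78 (2014).
\bibitem{BK} Z. M. Balogh and A. Krist\'aly, Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature, \emph{Math. Ann.} 385 (2023).
\bibitem{Ba} G. Barbatis, The Hardy constant: a review, arXiv:2311.08017.
\bibitem{BFT} G. Barbatis, S. Filippas and A. Tertikas, A unified approach to improved $L^p$ Hardy inequalities with best constants, \emph{Trans. Amer. Math. Soc.} 356 (2004).
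\bibitem{Br} S. Brendle, Sobolev inequalities in manifolds with nonnegative curvature, \emph{Comm. Pure Appl. Math.} 76 (2023).
\bibitem{Bu} P. Buser, A note on the isoperimetric constant, \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982).
\bibitem{Ca} G. Carron, In\'egalit\'es de Hardy sur les vari\'et\'es riemanniennes non-compactes, \emph{J. Math. Pures Appl.} 76 (1997).
\bibitem{CG} J. Cheeger and D. Gromoll, The splitting theorem for manifolds of nonnegative Ricci curvature, \emph{J. Differential Geom.} 6 (1971).
\bibitem{CLZ} Y. Chen, N. C. Leung and W. Zhao, Sharp Hardy inequalities via Riemannian submanifolds, \emph{J. Geom. Anal.} 32 (2022).
\bibitem{CKZ} N. Cui, A. Krist\'aly and W. Zhao, Sharp Hardy inequalities involving distance functions from submanifolds of Riemannian manifolds, arXiv preprint, January 2024.
\bibitem{DLL} Y. Dong, H. Lin and L. Lu, Hardy type inequalities on manifolds with nonnegative Ricci curvature, arXiv:2402.17253.
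\bibitem{HK} E. Heintze and H. Karcher, A general comparison theorem with applications to volume estimates for submanifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978).
\bibitem{HLZ} Z. Huang, B. Luo and J. Zhou, Quantitative rigidity of Ricci nonnegative manifolds via the regular Green constant, arXiv:2610.36998.
\bibitem{KMM} A. Krist\'aly, \'A. Mester and I. I. Mezei, Sharp Morrey--Sobolev inequalities and eigenvalue problems on Riemannian--Finsler manifolds with nonnegative Ricci curvature, \emph{Commun. Contemp. Math.} 25 (2023).
\bibitem{LLL} R. T. Lewis, J. Li and Y. Y. Li, A geometric characterization of a sharp Hardy inequality, \emph{J. Funct. Anal.} 262 (2012).
\bibitem{MMP} M. Marcus, V. J. Mizel and Y. Pinchover, On the best constant for Hardy's inequality in $\mathbb R^n$, \emph{Trans. Amer. Math. Soc.} 350 (1998).
\bibitem{Ma} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.
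\bibitem{Mi} V. Minerbe, Weighted Sobolev inequalities and Ricci flat manifolds, \emph{Geom. Funct. Anal.} 18 (2009).
\bibitem{Se} A. G. Setti, A lower bound for the spectrum of the Laplacian in terms of sectional and Ricci curvature, \emph{Proc. Amer. Math. Soc.} 112 (1991).
\bibitem{Yau} S.-T. Yau, Some function-theoretic properties of complete Riemannian manifold and their applications to geometry, \emph{Indiana Univ. Math. J.} 25 (1976).
\end{thebibliography}

\end{document}
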